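\documentclass[reqno, 11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathrm N}
\newcommand{\ex}{\operatorname{ex}}
\begin{document}
\title{Tripartite Zarankiewicz numbers and cosets in norm graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ex(n,n,n,K_{s,t})$ be the largest size of a $K_{s,t}$-free subgraph of $K_{n,n,n}$. Tang and Zhao recently showed that, if $t\ge2$, $r\ge1$ and $s>(t-1)!r^{t-1}$, then
\[
 \ex(n,n,n,K_{s,t})\ge\left(\frac{3}{2^{1/t}}r^{1-1/t}-o(1)\right)n^{2-1/t},
\]
and that this is sharp for $K_{3,3}$. We give a simpler proof of their theorem and of its extension to $k$ parts. Our graph is defined by one symmetric equation, and a change of variables reduces its analysis to the fact that the cosets of a subgroup partition a group. The same graphs give a short proof of the asymptotic formula for the tripartite multicolor Ramsey number of $K_{3,3}$.
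\end{abstract}

\maketitle

\section{Introduction}

For a graph $F$, write $\ex(n,F)$ and $\ex(n,n,n,F)$ for the largest number of edges in a subgraph of $K_n$ and of $K_{n,n,n}$, respectively, that contains no copy of $F$. We consider $F=K_{s,t}$, where $s\ge t\ge2$ are fixed.

K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} showed that $\ex(n,K_{s,t})=O(n^{2-1/t})$. Let $z(m,n,s,t)$ be the largest number of edges between an $m$-set and a disjoint $n$-set such that no $s$ vertices of the first set are completely joined to $t$ vertices of the second. F\"uredi~\cite{FurediUpper} proved that, for $m\ge s$ and $n\ge t$,
\begin{equation}\label{eq:furedi}
 z(m,n,s,t)\le (s-t+1)^{1/t}nm^{1-1/t}+tm^{2-2/t}+tn.
\end{equation}
The resulting bound on $\ex(n,K_{s,t})$ is asymptotically attained by graphs of Brown~\cite{Brown} for $K_{3,3}$ and of F\"uredi~\cite{FurediAsymptotics} for $K_{s,2}$. The norm graphs of Koll\'ar, R\'onyai and Szab\'o~\cite{KRS}, as refined by Alon, R\'onyai and Szab\'o~\cite{ARS}, show that the exponent $2-1/t$ is correct whenever $s>(t-1)!$.

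The tripartite problem was taken up by Tait and Timmons~\cite{TaitTimmons}, who found the asymptotics of $\ex(n,n,n,K_{s,2})$ for odd $s$. The case $s=2$ is due to Lv, Lu and Fang~\cite{LLF}, and the remaining even values to Luo~\cite{Luo}. Tang and Zhao~\cite{TZ} then treated general $t$ by proving the following lower bound.

\begin{theorem}[Tang and Zhao]\label{thm:tripartite}
Fix integers $s\ge t\ge2$ and $r\ge1$ with $s>(t-1)!r^{t-1}$. Then
\[
 \ex(n,n,n,K_{s,t})\ge\left(\frac{3}{2^{1/t}}r^{1-1/t}-o(1)\right)n^{2-1/t}.
\]
\end{theorem}

They obtained it from a statement about $k$ parts. Following~\cite{TZ}, a copy of $K_{s,t}$ in a multipartite graph is \emph{one-sided} if at least one of its two sides is contained in a part. Write $\ex_k^\ast(n,K_{s,t})$ for the largest size of a $k$-partite graph with parts of size $n$ and without such a copy. The two sides of a $K_{s,t}$ meet disjoint collections of parts, so when $k=3$ all copies are one-sided. Theorem~\ref{thm:tripartite} is therefore the case $k=3$ of the next theorem.

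\begin{theorem}[Tang and Zhao]\label{thm:main}
Fix integers $k\ge2$, $s\ge t\ge2$ and $r\ge1$ with $s>(t-1)!r^{t-1}$. Then
\[
 \ex_k^\ast(n,K_{s,t})\ge\left(\frac k2\bigl(r(k-1)\bigr)^{1-1/t}-o(1)\right)n^{2-1/t}.
\]
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. For $K_{3,3}$ and three parts, the construction is as follows. Let $q$ be an odd prime power, let $\N\colon\F_{q^2}\to\F_q$ be the norm, and choose $\theta$ such that $\N(\theta)$ is a nonsquare in $\F_q$. Take three copies $V_1,V_2,V_3$ of $\F_{q^2}\times\{\text{nonzero squares of }\F_q\}$, with indices read modulo $3$, and join $(A,a)\in V_i$ to $(B,b)\in V_{i+1}$ when
\[
 \N(A+\theta B)=ab.
\]
The norm graph of~\cite{ARS} is given on $\F_{q^2}\times\F_q^\ast$ by $\N(A+B)=ab$. Seen from $V_i$, a vertex $(B,b)$ of $V_{i+1}$ behaves like the vertex $(\theta B,b)$ of the norm graph, and a vertex $(B,b)$ of $V_{i-1}$ behaves like $(B/\theta,b/\N(\theta))$. The second coordinate is a square in the first case and a nonsquare in the second. Hence the two parts together behave like a single copy of the norm graph, in which three vertices have at most two common neighbors. For $k$ parts, we replace the squares by a subgroup of index $k-1$.

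The plan of making any $k-1$ parts look like one norm graph from the remaining part, by rescaling coordinates, comes from~\cite{TZ}. To carry it out, Tang and Zhao delete some vertices, construct an automorphism $h$ from a root of unity of order $4(k-1)$, and determine the cycle lengths of $h^2$ in order to select the vertices of a part. They then assign antisymmetric powers of $h$ to the pairs of parts, which makes adjacency well defined. We avoid these steps by using an equation of the form $\N(\theta_{ij}A+\theta_{ji}B)=ab$ between parts $i$ and $j$. It is symmetric for \emph{any} multipliers $\theta_{ij}$, and the requirement at part $i$ involves only the $\theta_{ij}$ with first index $i$. Thus each part can choose its multipliers independently of the others. We also do not need the prime number theorem for arithmetic progressions; the ordinary one suffices.

The other close precedent is the construction for $t=2$ of Luo~\cite{Luo}, which extends that of~\cite{LLF}. There the multiplicative coordinate is restricted to half of its range, and the sign of $A-B$ separates the two neighboring parts. For odd $t$ the norm does not detect this sign, and our multipliers take over its role. A subgroup of the multiplicative coordinate and a set of its coset representatives were also used by Byrne, Tait and Timmons~\cite{BTT}, for a different partition problem on the same norm graphs.

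Theorem~\ref{thm:main} meets the upper bound in Section~\ref{sec:upper} when $t=2$ and $r=s-1$, and when $s=t=3$ and $r=1$. This recovers the following formulas.

\begin{corollary}[Tang and Zhao]\label{cor:sharp}
For fixed $k\ge2$ and $s\ge2$,
\[
 \ex_k^\ast(n,K_{s,2})\sim\frac k2\sqrt{(k-1)(s-1)}\,n^{3/2}
 \quad\text{and}\quad
 \ex_k^\ast(n,K_{3,3})\sim\frac k2(k-1)^{2/3}n^{5/3}.
\]
In particular, $\ex(n,n,n,K_{3,3})=\bigl(3/\sqrt[3]{2}+o(1)\bigr)n^{5/3}$.
\end{corollary}

The freedom in the choice of multipliers also shortens the Ramsey application in~\cite{TZ}. Let $r_m^{(3)}(F)$ be the smallest $n$ for which any coloring of the edges of $K_{n,n,n}$ with $m$ colors has a monochromatic $F$.

\begin{theorem}[Tang and Zhao]\label{thm:ramsey}
As $m\to\infty$, $r_m^{(3)}(K_{3,3})=\left(\frac12+o(1)\right)m^3$.
\end{theorem}

\subsection*{Notation}
We write $[k]=\{1,\dots,k\}$, and $K^\ast$ for the multiplicative group of a field $K$. Given a prime power $q$, put $\F=\F_{q^{t-1}}$ and let $\N(z)=z^{1+q+\dots+q^{t-2}}$ be the norm from $\F$ to $\F_q$. It restricts to a surjective homomorphism $\F^\ast\to\F_q^\ast$.

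\subsection*{Organization of the paper}
Section~\ref{sec:upper} records the upper bound, which is not used in the proof of Theorem~\ref{thm:main}. Section~\ref{sec:construction} contains the construction and proves that theorem. Theorem~\ref{thm:ramsey} is proved in Section~\ref{sec:ramsey}.

\section{The upper bound}\label{sec:upper}

The following proposition combines the two upper bounds of~\cite{TZ}. The argument is theirs, and we include it so that the proof of Corollary~\ref{cor:sharp} is complete.

\begin{proposition}\label{prop:upper}
Fix $k\ge2$ and $s\ge t\ge2$. If $G$ is a $k$-partite graph on $N$ vertices with no one-sided $K_{s,t}$, then
\[
 e(G)\le\left(\frac12(s-t+1)^{1/t}\Bigl(1-\frac1k\Bigr)^{1-1/t}+o(1)\right)N^{2-1/t}.
\]
\end{proposition}

\begin{proof}
Let $n_1,\dots,n_k$ be the sizes of the parts. The edges leaving any one part form a $K_{s,t}$-free bipartite graph. We bound their number by \eqref{eq:furedi}, or by $O(N)$ if $n_i<t$ or $N-n_i<s$. Summing over the parts,
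\[
 2e(G)\le(s-t+1)^{1/t}\sum_{i}n_i(N-n_i)^{1-1/t}+O(N^{2-2/t}).
\]
By the concavity of $x^{1-1/t}$, applied with weights $n_i/N$, the sum is at most $N(N-\sum_i n_i^2/N)^{1-1/t}$. The claim follows because $\sum_i n_i^2\ge N^2/k$.
\end{proof}

With $N=kn$, this gives $\ex_k^\ast(n,K_{s,t})\le\bigl(\frac k2(s-t+1)^{1/t}(k-1)^{1-1/t}+o(1)\bigr)n^{2-1/t}$.

\section{A multipartite construction from cosets}\label{sec:construction}

We begin with the quotient norm graph of~\cite[Section~4]{ARS}. Let $q\equiv1\pmod{r(k-1)}$ be a prime power and let $Q\le\F_q^\ast$ have order $r$. The group $C=\F_q^\ast/Q$ is cyclic of order $(q-1)/r$, and
\[
 \nu\colon\F^\ast\to C,\qquad \nu(z)=\N(z)Q,
\]
is a surjective homomorphism. An equation $\nu(z)=c$ will always include the assertion that $z\ne0$. On $X=\F\times C$, define a symmetric relation by
\[
 (A,a)\sim(B,b)\quad\Longleftrightarrow\quad \nu(A+B)=ab.
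\]
We call $y$ a \emph{neighbor} of $x$ if $x\sim y$, allowing $y=x$.

\begin{lemma}[Alon, R\'onyai and Szab\'o~\cite{ARS}]\label{lem:ARS}
Each element of $X$ has exactly $q^{t-1}-1$ neighbors, and any $t$ distinct elements have at most $(t-1)!r^{t-1}$ common neighbors.
\end{lemma}

This published bound is also the starting point of~\cite{TZ}. Since we allow loops, we recall its proof at the end of the section.

We now define a $k$-partite graph $G$. Let $D$ be the subgroup of index $k-1$ in $C$. The parts $V_1,\dots,V_k$ are disjoint copies of $\F\times D\subseteq X$, and $x_i$ denotes the copy of $x$ in $V_i$. Using the surjectivity of $\nu$, choose for each $i\in[k]$ elements $\theta_{ij}\in\F^\ast$, $j\in[k]\setminus\{i\}$, such that
\begin{equation}\label{eq:cosets}
 \text{the $k-1$ elements $\nu(\theta_{ij})$, $j\ne i$, lie in distinct cosets of $D$.}
\end{equation}
For $i\ne j$, join $(A,a)_i$ to $(B,b)_j$ if and only if
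\begin{equation}\label{eq:edge}
 \nu(\theta_{ij}A+\theta_{ji}B)=ab.
\end{equation}
Interchanging the two vertices leaves \eqref{eq:edge} unchanged, so this defines a simple graph.

\begin{lemma}\label{lem:key}
For each $i\in[k]$ there is a bijection $\pi_i\colon V(G)\setminus V_i\to X$ such that a vertex $x_i\in V_i$ is adjacent to $v\notin V_i$ if and only if $x\sim\pi_i(v)$.
\end{lemma}

\begin{proof}
Set
\[
 \pi_i\bigl((B,b)_j\bigr)=\left(\frac{\theta_{ji}}{\theta_{ij}}B,\ \frac{b}{\nu(\theta_{ij})}\right).
\]
Dividing \eqref{eq:edge} by $\nu(\theta_{ij})$ turns it into the relation $(A,a)\sim\pi_i((B,b)_j)$. Moreover, $\pi_i$ maps $V_j$ bijectively onto $\F\times\nu(\theta_{ij})^{-1}D$, and by \eqref{eq:cosets} these $k-1$ sets partition $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If one side of a $K_{s,t}$ in $G$ lies in $V_i$, then the other side avoids $V_i$. By Lemma~\ref{lem:key}, the two sides give sets $S,T\subseteq X$ of sizes $s$ and $t$ with $x\sim y$ for all $x\in S$ and $y\in T$. This contradicts Lemma~\ref{lem:ARS}, since $s>(t-1)!r^{t-1}$. So $G$ has no one-sided $K_{s,t}$. The same two lemmas show that $G$ is $(q^{t-1}-1)$-regular. Its parts have size $n_q=q^{t-1}(q-1)/M$, where $M=r(k-1)$.

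Given a large $n$, put $d=\varphi(M)$, where $\varphi$ is Euler's function. Let $p$ be the largest prime with $p^{dt}\le Mn$, and take $q=p^d$. As $p>M$, Euler's theorem gives $q\equiv1\pmod M$. The prime number theorem gives $q^t=(1-o(1))Mn$. Hence $(1-o(1))n\le n_q\le n$ and
\[
 e(G)=\frac k2\,n_q\,(q^{t-1}-1)=\left(\frac k2-o(1)\right)n\,(Mn)^{1-1/t}.
\]
Padding each part with $n-n_q$ isolated vertices completes the proof.
\end{proof}

For completeness, we reproduce the derivation in~\cite{ARS} of Lemma~\ref{lem:ARS} from the following theorem of Koll\'ar, R\'onyai and Szab\'o.

\begin{theorem}[{\cite[Theorem~3.3]{KRS}}]\label{thm:KRS}
Let $K$ be a field and let $\alpha_{lj},\beta_l\in K$ for $l,j\in[u]$. Suppose that $\alpha_{1j},\dots,\alpha_{uj}$ are distinct for each $j$. Then the system $\prod_{j=1}^u(x_j-\alpha_{lj})=\beta_l$, $l\in[u]$, has at most $u!$ solutions in $K^u$.
\end{theorem}

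Corollary~\ref{cor:sharp} and Theorem~\ref{thm:ramsey} need only $u\le2$, where this is elementary. The case $u=1$ is trivial. For $u=2$, subtracting the equations expresses $x_2$ as a nonconstant affine function of $x_1$, and the first equation then becomes a quadratic in $x_1$ with nonzero leading coefficient.

\begin{proof}[Proof of Lemma~\ref{lem:ARS}]
A neighbor $(B,b)$ of $(A,a)$ is determined by $B$, which may be any element other than $-A$. This proves the first claim.

Let $(B,b)$ be a common neighbor of the distinct elements $(A_l,a_l)$, $l\in[t]$. Since $\nu(A_l+B)=a_lb$, the $A_l$ are distinct. Put $Y=1/(A_t+B)$, which determines $(B,b)$, and put $E_l=1/(A_l-A_t)$ for $l<t$. Then $Y+E_l=E_l(A_l+B)/(A_t+B)$, so
\[
 \nu(Y+E_l)=\nu(E_l)\,a_l/a_t\qquad(l<t).
\]
The right-hand sides do not depend on $(B,b)$. Hence there are at most $r^{t-1}$ possibilities for the tuple of norms $\beta_l=\N(Y+E_l)=\prod_{j=1}^{t-1}(Y^{q^{j-1}}+E_l^{q^{j-1}})$, $l<t$. The $E_l$ are distinct, so Theorem~\ref{thm:KRS} applies with $u=t-1$, $x_j=Y^{q^{j-1}}$ and $\alpha_{lj}=-E_l^{q^{j-1}}$. It shows that each tuple arises from at most $(t-1)!$ values of $Y$.
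\end{proof}

\section{The Ramsey application}\label{sec:ramsey}

As in~\cite{ARS,TZ}, we color almost all edges by norms and use a few further colors for the rest. For the second step we use the standard coloring by point--line incidences (see, e.g.,~\cite{LW}).

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
If $K_{n,n,n}$ is the union of $m$ graphs that are $K_{3,3}$-free, then Proposition~\ref{prop:upper} gives $3n^2\le m\bigl(3/\sqrt[3]{2}+o(1)\bigr)n^{5/3}$. Thus $n\le(1/2+o(1))m^3$.

For the lower bound, let $m$ be large and let $q$ be the largest prime not exceeding $m-6\sqrt m$, so that $q=(1-o(1))m$. Take the parts and multipliers of Section~\ref{sec:construction} with $k=s=t=3$ and $r=1$. Then $\nu=\N$, and each part has $q^2(q-1)/2=(1/2-o(1))m^3$ vertices. Give the pair $(A,a)_i(B,b)_j$ the color
\[
 \lambda=\frac{\N(\theta_{ij}A+\theta_{ji}B)}{ab}
\]
whenever this is nonzero. If $\N(\mu)=\lambda$, then the pairs of color $\lambda$ form the graph \eqref{eq:edge} for the multipliers $\theta_{ij}/\mu$. These multipliers also satisfy \eqref{eq:cosets}, so each of the $q-1$ color classes is $K_{3,3}$-free.

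The uncolored pairs between $V_i$ and $V_j$, where $i<j$, are those with $\theta_{ij}A+\theta_{ji}B=0$. They form vertex-disjoint complete bipartite graphs, one for each $A$, whose sides are indexed by $D$. Choose a prime $\ell$ with $\sqrt q\le\ell\le2\sqrt q$ and an injection $a\mapsto(a',a'')$ of $D$ into $\F_\ell^2$. Give an uncolored pair $(A,a)_i(B,b)_j$ the new color $(i,j,a'b'+a''+b'')$. Two distinct lines in $\F_\ell^2$ meet in at most one point, so no new color contains a $K_{2,2}$. In total we have used $q-1+3\ell\le m$ colors, and none contains a $K_{3,3}$.
\end{proof}

\end{document}
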